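\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\triple[3]{\left\langle #1, #2, #3 \right\rangle}
\newcommand\Int{\mathbf{Int}}

\begin{document}

\title{A short construction of an undecidable superintuitionistic
propositional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that there is an undecidable superintuitionistic
propositional calculus with axioms in 3 variables. The proof shows more: it is
enough to add to the intuitionistic calculus one axiom in 2 variables. For the
additional axiom this number cannot be lowered.
\end{abstract}

\section{Introduction}

A propositional calculus is decidable if an algorithm recognizes its theorems.
Undecidable calculi have been known since the work of Linial and
Post~\cite{LinialPost}, and one may ask how simple they can be. Here we consider
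extensions of the intuitionistic calculus $\Int$ and measure simplicity by the
number of variables in the axioms.

Shehtman~\cite{Shehtman78} obtained an undecidable extension of $\Int$ in 1978,
using 7 variables. Another example is due to Popov~\cite{Popov}. In 1994
Chagrov~\cite{Chagrov94} lowered the number to 4, and the cases of 2 and 3
variables were left open in~\cite[Section~16.9]{CZ}. In 2015 Bokov~\cite{Bokov}
presented a construction with 3 variables and asked whether the axiom added to
$\Int$ can have fewer. The recent undecidability proofs for Medvedev's
logic~\cite{AK,Pawlowski} concern a logic that is not finitely axiomatizable.

If the axioms of $\Int$ are counted too, then 3 variables are necessary by a
result of Gladstone~\cite{Gladstone}. If only the additional axiom is counted,
then at least 2 are necessary: Sobolev~\cite{Sobolev} proved that an axiom in one
variable gives a logic with the finite model property, hence a decidable one.
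Our aim is a simple proof of Bokov's theorem. The additional axiom that we obtain
has only 2 variables, so it also answers his question.

The general plan is not new. Simulating a Minsky machine in a frame with ladders
for the counters and further points for the configurations is the method
of~\cite{Chagrov94} and~\cite[Chapter~16]{CZ}. Our ladder is a variant of the
Rieger--Nishimura ladder~\cite{Nishimura}, and moving along a ladder by
substitution goes back to Fine~\cite{Fine} and Shehtman~\cite{Shehtman77}.
Storing both counters in one pair of variables is an idea of~\cite{Bokov}.

The simplification comes from removing states and zero tests from the logical
part of the argument. A state is recorded as the distance between two marks in
the plane, a familiar device in symbolic dynamics. A zero test is passed to a
side computation, much as in the work of Lincoln, Mitchell, Scedrov and Shankar
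on linear logic~\cite{LMSS}. What remains is invariant under translation. It can
be expressed with a single recurrence and its mirror image, and one lemma then
handles all valuations in the frame.

Section~2 fixes the notation, Section~3 contains the theorem and its proof, and
Section~4 contains closing remarks.

\section{Definitions}

Our terminology follows~\cite{CZ}. Formulas are built from variables with
$\bot$, $\wedge$, $\vee$, $\to$, and $\neg$, $\leftrightarrow$ are the usual
abbreviations. The connectives $\wedge$ and $\vee$ bind more strongly than $\to$.
By $\Int$ we mean the intuitionistic propositional calculus, with a standard
system of axioms in 3 variables and the rules of modus ponens and substitution.
A \emph{superintuitionistic calculus} $\Int + A$ results from adding a formula
$A$ to these axioms. When reasoning in $\Int$ from hypotheses, we freely use the
deduction theorem and replacement of equivalent formulas. We also use Glivenko's
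theorem: $\Int \vdash \neg\neg B$ for every classical tautology $B$.

A \emph{Kripke frame} is a nonempty partially ordered set. We say that $w$
\emph{sees} $v$ if $w \leq v$. A \emph{model} on a frame assigns an upward closed
set of points to each variable. At each point $\bot$ is false and $\wedge$,
$\vee$ are evaluated classically, while $w \models B \to B'$ means that $B'$ is
true at every point seen from $w$ at which $B$ is true. A formula true at $w$ is
true at all points seen from $w$. A formula is \emph{refuted} on a set of points
if it is false at one of them. We write $\mathfrak{F} \models A$ if $A$ is true
everywhere in every model on the frame $\mathfrak{F}$. In that case
$\mathfrak{F} \models B$ for every theorem $B$ of $\Int + A$.

\section{Main result}

\begin{theorem} \label{T:main}
There is a formula $A$ in two variables $p$, $q$ such that $\Int + A$ is
undecidable. Moreover, derivability in $\Int + A$ is undecidable for formulas in
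$p$, $q$.
\end{theorem}

In particular, all axioms of this calculus have at most 3 variables. To obtain an
additional axiom with exactly 3 variables, as in~\cite[Theorem~3.1]{Bokov}, take
$A \wedge (r \to r)$.

We first fix a Minsky machine and give each configuration a code. We then build
a frame and determine where the codes are false under an arbitrary valuation.
After that we show how a substitution shifts the codes, write down the axiom, and
carry out the reduction.

\subsection{Minsky machine}

A \emph{configuration} is a triple $\triple{s}{m}{n}$ consisting of a state $s$
and the values $m, n \geq 0$ of two counters. A \emph{Minsky machine} is a finite
set of instructions, at most one for each state $s$, of the forms
\[
  \begin{array}{ll}
  s \mapsto \triple{t}{1}{0}, \qquad
    & s \mapsto \triple{t}{-1}{0} / \triple{u}{0}{0}, \\
  s \mapsto \triple{t}{0}{1},
    & s \mapsto \triple{t}{0}{-1} / \triple{u}{0}{0}.
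  \end{array}
\]
The first instruction in the upper row takes $\triple{s}{m}{n}$ to
$\triple{t}{m+1}{n}$ (an \emph{increment}). The second takes $\triple{s}{m+1}{n}$
to $\triple{t}{m}{n}$ (a \emph{decrement}) and $\triple{s}{0}{n}$ to
$\triple{u}{0}{n}$ (a \emph{zero step}). The lower row acts in the same way on
the second counter. The only undecidability result that we need is the following.

\begin{theorem}[Minsky~\cite{Minsky}; see {\cite[Section~16.1]{CZ}}]
For some Minsky machine and some configuration $\triple{s_0}{m_0}{n_0}$, the set
of configurations reachable from $\triple{s_0}{m_0}{n_0}$ in zero or more steps
is undecidable.
\end{theorem}

Take such a machine and configuration. Choose $K \geq 7$ so that the states,
including $s_0$, can be numbered within $\{4, \ldots, K-2\}$. Let $\mathcal{M}$
be the machine obtained by adding the instructions
\[
  2 \mapsto \triple{2}{0}{1}, \qquad 3 \mapsto \triple{3}{1}{0}.
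\]
From now on, a \emph{state} is any number $s$ with $2 \leq s \leq K-2$. Let $Y$
be the set of configurations that $\mathcal{M}$ reaches from at least one of the
\emph{initial} configurations
\[
  \triple{s_0}{m_0}{n_0}, \qquad \triple{2}{0}{0}, \qquad \triple{3}{0}{0}.
\]
The new states do not interact with the old ones. Hence $Y$ is undecidable, and
\begin{equation} \label{E:zero}
  \triple{2}{m}{n} \in Y \iff m = 0, \qquad
  \triple{3}{m}{n} \in Y \iff n = 0.
\end{equation}

\subsection{Encoding of configurations}

Write $\bar m = K(m+1)$. We record each member of $Y$ by two marks in the plane:
\[
  X = \bigcup_{\triple{s}{m}{n} \in Y}
      \{ (\bar m, \bar n),\ (\bar m + s, \bar n + 1) \}.
\]

\begin{lemma} \label{L:marks}
Let $s$ be a state.
\begin{enumerate}
  \item[(a)] The pairs $(k,l)$ and $(k+s,l+1)$ both belong to $X$ iff
    $(k,l) = (\bar m, \bar n)$ for some $\triple{s}{m}{n} \in Y$.
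  \item[(b)] The pairs $(k,l)$ and $(k+1,l+s)$ never both belong to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Second coordinates in $X$ are congruent to $0$ or $1$ modulo $K$. Since
$s \not\equiv 0, \pm 1$, this gives (b). If both pairs in (a) belong to $X$, then
$l \equiv 0$. So $(k,l) = (\bar m, \bar n)$ for some $m,n$, and
$(k+s,l+1) = (\overline{m'} + s', \overline{n'} + 1)$ for some
$\triple{s'}{m'}{n'} \in Y$. Division by $K$ with remainder gives $s' = s$,
$m' = m$, $n' = n$. The converse holds by definition.
\end{proof}

Define two sequences of formulas, which differ by interchanging $p$ and $q$:
\[
  \begin{array}{lll}
    F_0 = q, \quad & F_1 = p \vee q, \quad
      & F_{i+1} = F_i \vee (F_i \to F_{i-1}), \\
    G_0 = p, & G_1 = q \vee p,
      & G_{i+1} = G_i \vee (G_i \to G_{i-1}) \qquad (i \geq 1).
  \end{array}
\]
In $\Int$ each member of either sequence implies the next. For $i \geq 2$ the
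formulas $F_i$ and $G_i$ are classical tautologies. Put
\[
  C = \neg\neg p, \qquad A_i = C \to F_i, \qquad B_i = C \to G_i,
\]
and, for all $i,j \geq 5$ and all states $s$,
\begin{align*}
  E_{i,j} &= A_i \wedge B_j \to C \vee A_{i-1} \vee B_{j-1}, \\
  S_s(i,j) &= E_{i,j} \vee E_{i+s,j+1}.
\end{align*}
The formula $E_{i,j}$ will detect one mark, and $S_s(i,j)$ a pair of marks. The
\emph{code} of the configuration $\triple{s}{m}{n}$ is $S_s(\bar m, \bar n)$.

\subsection{Kripke frame refuting codes of reachable configurations}

The frame $\mathfrak{F}$ (Figure~\ref{F:frame}) has points $a_k$, $b_k$ for
$k \geq 0$, points $e_{k,l}$ for $(k,l) \in X$, and two more points $z$, $o$.
They are all distinct, except that $a_0 = b_0$. The order is as follows:
\begin{itemize}
  \item $a_k$ sees itself, $a_0$, and all $a_h$ with $h \leq k-2$;
  \item $b_k$ sees itself, $b_0$, and all $b_h$ with $h \leq k-2$;
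  \item $z$ sees only itself;
  \item $e_{k,l}$ sees itself, $z$, and all points seen from $a_k$ or from $b_l$;
  \item the root $o$ sees every point.
\end{itemize}
We call the upward closed sets $\{a_0, a_1, \ldots\}$ and $\{b_0, b_1, \ldots\}$
the \emph{ladders}. Two points of one ladder are incomparable only if their
indices are positive and differ by~$1$. Let $\mathfrak{M}$ be the model on
$\mathfrak{F}$ in which $p$ is true exactly at $a_0, a_1$ and $q$ is true exactly
at $b_0, b_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.2pt},yscale=0.8]
\node[dot,label=above:{$a_0=b_0$}] (top) at (0,0.5) {};
\foreach \nm/\cx in {a/-3,b/3}{
  \foreach \ix/\lv in {1/1,3/2,5/3}
    \node[dot,label=left:{$\nm_\ix$}] (\nm\ix) at (\cx-0.6,-\lv) {};
  \foreach \ix/\lv in {2/1,4/2,6/3}
    \node[dot,label=right:{$\nm_\ix$}] (\nm\ix) at (\cx+0.6,-\lv) {};
  \foreach \lo/\hi in {3/1,4/1,4/2,5/2,5/3,6/3,6/4}
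    \draw (\nm\lo) -- (\nm\hi);
  \draw (\nm1) -- (top) -- (\nm2);
  \node at (\cx,-3.5) {$\vdots$};
}
\node[dot,label=left:{$a_k$}] (ak) at (-2.4,-4.3) {};
\node[dot,label=right:{$b_l$}] (bl) at (2.4,-4.3) {};
\node[dot,label=above:{$z$}] (z) at (0,-3.8) {};
\node[dot,label=below right:{$e_{k,l}$}] (e) at (0,-5.2) {};
\node[dot,label=below:{$o$}] (o) at (0,-6.4) {};
\draw (ak) -- (e) -- (bl);
\draw (z) -- (e) -- (o);
\end{tikzpicture}
\caption{The frame $\mathfrak{F}$, with one of the points $e_{k,l}$ shown.}
\label{F:frame}
\end{figure}

Consider any model on $\mathfrak{F}$. The \emph{$F$-rank} $\rho(w)$ of a point
$w$ is the least $i$ such that $w \models F_i$, or $\infty$ if there is none.
The \emph{$G$-rank} is defined likewise. Thus $w \models F_i$ iff
$\rho(w) \leq i$, and a point never sees a point of greater rank. For $i \geq 1$,
the formula $F_i \to F_{i-1}$ is true at $w$ iff $w$ sees no point of rank $i$.
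So the recurrence says that, whenever $1 \leq i < \rho(w)$,
\begin{equation} \label{E:rank}
  \rho(w) = i+1 \iff w \text{ sees no point of rank } i.
\end{equation}
In particular, points of consecutive positive ranks are incomparable.

\begin{lemma} \label{L:ladder}
Suppose that the $F$-ranks $1$, $2$, $3$ all occur among the points $a_k$. This
is the case if $F_4$ is refuted on this ladder. Then there is $c \geq 0$, called
the offset, such that
\[
  \rho(a_k) \leq 2 \ \text{ for } k \leq c, \qquad
  \rho(a_{c+i}) = i \ \text{ for } i \geq 1.
\]
The same holds for the other ladder, and with $G$ in place of $F$.
\end{lemma}
\begin{proof}
A point at which $F_4$ is false has rank at least $5$, so by~\eqref{E:rank} it
sees points of ranks $1$, $2$, $3$.

Let $a_j$, $a_k$, $a_l$ have ranks $1$, $2$, $3$. Then $a_k$ is incomparable with
both $a_j$ and $a_l$, so $j,l \geq 1$ and $\{j,l\} = \{k-1,k+1\}$. As $a_j$ cannot
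see $a_l$, we get $(j,k,l) = (c+1,c+2,c+3)$ for some $c \geq 0$. The points of
index at most $c$ are seen from $a_{c+2}$, so their ranks are at most $2$.

Now let $i \geq 3$ and assume that $\rho(a_{c+h}) = h$ for $1 \leq h \leq i$. The
point $w = a_{c+i+1}$ sees points of ranks $i-2$ and $i-1$. Hence its rank is at
least $i-1$ and is neither $i-1$ nor $i$, that is, $\rho(w) > i$. All other points
seen from $w$ have index at most $c+i-1$, and so have rank less than $i$.
By~\eqref{E:rank}, $\rho(w) = i+1$.
\end{proof}

The next lemma describes the formulas $S_s(i,j)$ under every valuation.

\begin{lemma} \label{L:codes}
Suppose that a model on $\mathfrak{F}$ refutes at least one formula $S_s(i,j)$.
Then there are $c,d \geq 0$ such that, for all states $s$, all $i,j \geq 5$ and
all points $w$,
\begin{equation} \label{E:codes}
  w \not\models S_s(i,j) \iff
  \begin{array}{l}
    w = o \text{ and } (i+c,j+d) = (\bar m, \bar n) \\
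    \text{for some } \triple{s}{m}{n} \in Y.
  \end{array}
\end{equation}
In the model $\mathfrak{M}$, equivalence~\eqref{E:codes} holds with $c = d = 0$.
\end{lemma}
\begin{proof}
\textbf{Step 1:} \emph{$C$ is true exactly on the ladders, and each of $F_4$,
$G_4$ is refuted on a ladder.} Some $E_{i,j}$ is refuted. So $C$ is false
somewhere, and each of $F_4$, $G_4$ is false at some point where $C$ is true.
Every point sees one of the maximal points $a_0$, $z$, so $C$ is true at $w$ iff
$p$ is true at all maximal points seen from $w$. If $p$ were false at $a_0$, then
$C$ could be true only at $z$, where the classical tautology $F_4$ is true. Hence
$p$ is true at $a_0$. Since $C$ is false somewhere, $p$ is false at $z$. The claim
follows.

\textbf{Step 2:} \emph{no ladder refutes both $F_4$ and $G_4$.} Otherwise, by
Lemma~\ref{L:ladder}, this ladder has an offset $c$ for $F$ and an offset $d$ for
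$G$. By symmetry, let $c \leq d$. The point of index $d+1$ has positive $F$-rank,
so $q$ is false there. It has $G$-rank $1$, so $q \vee p$ is true and $p$ is false
there. This is a contradiction.

\textbf{Step 3.} Suppose that $F_4$ is refuted on the $a$-ladder, with offset
$c$, and $G_4$ on the $b$-ladder, with offset $d$. By Step~2, $F_4$ is true at all
$b_l$ and $G_4$ at all $a_k$. So for $i,j \geq 4$, Lemma~\ref{L:ladder} gives
\begin{align*}
  w \not\models A_i &\iff w \text{ sees some } a_k \text{ with } k > i+c, \\
  w \not\models B_j &\iff w \text{ sees some } b_l \text{ with } l > j+d.
\end{align*}
Let $i,j \geq 5$, and consider a point at which the premise of $E_{i,j}$ is true
and its conclusion is false. It is not on a ladder, where $C$ is true. It is not
$z$, where $A_{i-1}$ is true, nor $o$, where $A_i$ is false. Finally, $e_{k,l}$ is
such a point iff $k = i+c$ and $l = j+d$. Therefore
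\[
  w \not\models E_{i,j} \iff
  (i+c,j+d) \in X \text{ and } w \text{ sees } e_{i+c,j+d}.
\]
Only the root sees two different points $e_{k,l}$. Hence $S_s(i,j)$ is false at
$w$ iff $w = o$ and $X$ contains both $(i+c,j+d)$ and $(i+c+s,j+d+1)$. By
Lemma~\ref{L:marks}(a), this is~\eqref{E:codes}.

\textbf{Step 4.} The remaining possibility is that $F_4$ is refuted on the
$b$-ladder and $G_4$ on the $a$-ladder. Then Step~3 applies with the two
coordinates interchanged. The refuted formula $S_s(i,j)$ would give two pairs
$(k,l)$ and $(k+1,l+s)$ in $X$, contrary to Lemma~\ref{L:marks}(b).

In $\mathfrak{M}$, the formula $C$ is true exactly on the ladders. The point $a_1$
has $F$-rank $1$, and~\eqref{E:rank} shows that $a_2$, $a_3$ have $F$-ranks $2$,
$3$. Likewise $b_1$, $b_2$, $b_3$ have $G$-ranks $1$, $2$, $3$. By
Lemma~\ref{L:ladder}, Step~3 applies with $c = d = 0$.
\end{proof}

\subsection{Key substitution}

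The formulas $S_s(i,j)$ can be shifted by a substitution, under the hypothesis
\[
  H = C \to (p \to q) \vee (q \to p).
\]
This hypothesis is true everywhere in $\mathfrak{M}$, because there $q \to p$
holds on the $a$-ladder and $p \to q$ holds on the $b$-ladder.

\begin{lemma} \label{L:shift}
Let $c,d \geq 2$, and let $\sigma$ be the substitution
\[
  \sigma p = C \wedge F_{c+1} \wedge G_d, \qquad
  \sigma q = C \wedge F_c \wedge G_{d+1}.
\]
Then $\Int \vdash H \to (\sigma S_s(i,j) \leftrightarrow S_s(i+c,j+d))$ for all
states $s$ and all $i,j \geq 5$.
\end{lemma}
\begin{proof}
Double negation commutes with conjunction in $\Int$, and $F_{c+1}$, $G_d$ are
classical tautologies. So $\sigma C$ is equivalent to $\neg\neg C$, and hence to
$C$.

Assume $C$ and $q \to p$. The formula $q \to p$ implies $G_1 \to G_0$, and
therefore every $G_j$ with $j \geq 2$. Thus $\sigma q \leftrightarrow F_c$ and
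$\sigma p \leftrightarrow F_{c+1}$. It follows that
$\sigma F_0 \leftrightarrow F_c$ and $\sigma F_1 \leftrightarrow F_{c+1}$, and the
recurrence gives $\sigma F_i \leftrightarrow F_{i+c}$ for all $i$. We also have
$\sigma q \to \sigma p$, which implies every $\sigma G_j$ with $j \geq 2$. Hence
\begin{equation} \label{E:shift}
  \sigma F_i \leftrightarrow F_{i+c} \quad \text{and} \quad
  \sigma G_j \leftrightarrow G_{j+d} \qquad (i,j \geq 2),
\end{equation}
where both sides of the second equivalence are simply true. Under the assumptions
$C$ and $p \to q$ we get~\eqref{E:shift} in the same way, interchanging $p$, $F$,
$c$ with $q$, $G$, $d$.

So $H$ and $C$ together imply~\eqref{E:shift}. Since $\sigma C \leftrightarrow C$,
the hypothesis $H$ implies $\sigma A_i \leftrightarrow A_{i+c}$ and
$\sigma B_j \leftrightarrow B_{j+d}$ for $i,j \geq 2$. The lemma follows by
replacement of equivalents.
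\end{proof}

\subsection{Encoding of the Minsky machine}

For $i,j \geq 5$, let $Ax(i,j)$ be the conjunction of the following implications,
taken over all instructions of $\mathcal{M}$:
\[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{l|l}
    \text{instruction} & \text{implications} \\ \hline
    s \mapsto \triple{t}{1}{0} & S_t(i+K,j) \to S_s(i,j) \\ \hline
    s \mapsto \triple{t}{0}{1} & S_t(i,j+K) \to S_s(i,j) \\ \hline
    s \mapsto \triple{t}{-1}{0} / \triple{u}{0}{0}
      & S_t(i,j) \to S_s(i+K,j) \\
      & S_u(i,j) \to S_s(i,j) \vee S_2(i,j) \\ \hline
    s \mapsto \triple{t}{0}{-1} / \triple{u}{0}{0}
      & S_t(i,j) \to S_s(i,j+K) \\
      & S_u(i,j) \to S_s(i,j) \vee S_3(i,j)
  \end{array}
\]
Our axiom is $A = Ax(5,5)$. Its only variables are $p$ and $q$.

\begin{lemma} \label{L:axiom}
$\mathfrak{F} \models A$.
\end{lemma}
\begin{proof}
Suppose that, in some model on $\mathfrak{F}$, one of the implications in $A$ has
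a true premise and a false conclusion at a point $w$. Take $c,d$ from
Lemma~\ref{L:codes}. Since the conclusion is false, $w = o$ and the numbers $5+c$,
$5+d$ are divisible by $K$. They are positive, so they equal $\bar m$, $\bar n$
for some $m,n \geq 0$. Now~\eqref{E:codes} gives, for every state $v$ and all
$x,y \in \{0,1\}$,
\[
  o \not\models S_v(5+xK,\,5+yK) \iff \triple{v}{m+x}{n+y} \in Y.
\]
If the instruction acts on the first counter, we obtain one of three cases:
\begin{enumerate}
  \item increment: $\triple{s}{m}{n} \in Y$ and $\triple{t}{m+1}{n} \notin Y$;
  \item decrement: $\triple{s}{m+1}{n} \in Y$ and $\triple{t}{m}{n} \notin Y$;
  \item zero step: $\triple{s}{m}{n}, \triple{2}{m}{n} \in Y$ and
    $\triple{u}{m}{n} \notin Y$. Here $m = 0$ by~\eqref{E:zero}.
\end{enumerate}
Each case is impossible, because $Y$ is closed under the steps of $\mathcal{M}$.
For the second counter the argument is the same, with state $3$ in place of $2$.
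\end{proof}

\subsection{Reduction of the reachability problem}

Let $D$ be the disjunction of the codes of the three initial configurations.

\begin{lemma} \label{L:reduction}
For every configuration $\triple{s}{m}{n}$,
\[
  \Int + A \vdash H \wedge S_s(\bar m, \bar n) \to D
  \quad \iff \quad \triple{s}{m}{n} \in Y.
\]
\end{lemma}
\begin{proof}
If the formula is derivable, then by Lemma~\ref{L:axiom} it is true at the root
of $\mathfrak{M}$. At this point $H$ is true, and $D$ is false by
Lemma~\ref{L:codes}. So $S_s(\bar m, \bar n)$ is false there, and
$\triple{s}{m}{n} \in Y$ by the same lemma.

For the converse, call a configuration \emph{good} if the corresponding formula
is derivable. The initial configurations are good by the choice of $D$. For any
$m,n \geq 0$, apply to $A$ the substitution of Lemma~\ref{L:shift} with
$c = \bar m - 5$ and $d = \bar n - 5$. Both numbers are at least $2$, since
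$K \geq 7$. We get
\[
  \Int + A \vdash H \to Ax(\bar m, \bar n).
\]
As $\bar m + K = \overline{m+1}$, the implications for increments and decrements
show that these steps take good configurations to good ones. In particular, all
$\triple{2}{0}{n}$ and all $\triple{3}{m}{0}$ are good. For a zero step from a
good configuration $\triple{s}{0}{n}$ to $\triple{u}{0}{n}$, we have
\[
  \Int + A \vdash H \wedge S_u(\bar 0, \bar n) \to
  S_s(\bar 0, \bar n) \vee S_2(\bar 0, \bar n).
\]
Both disjuncts are codes of good configurations, so $\triple{u}{0}{n}$ is good.
A zero step on the second counter is treated in the same way, using
$\triple{3}{m}{0}$. Thus every member of $Y$ is good.
\end{proof}

The formula in Lemma~\ref{L:reduction} contains only $p$ and $q$ and is computable
from $\triple{s}{m}{n}$. Since $Y$ is undecidable, Theorem~\ref{T:main} follows.

\section{Conclusion and further research}

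Theorem~\ref{T:main} and Sobolev's result~\cite{Sobolev} show that 2 is the least
number of variables in a formula $A$ for which $\Int + A$ is undecidable.

No lemma of~\cite{Bokov} was used, and our codes differ from the ones there in an
essential way. In the arXiv text of that paper, an increment is expressed by the
axiom $\hat E_{t,2,1} \to \hat E_{s,1,1}$. The formula denoted there by $F^1_2$ is
a conjunct in the premise of $\hat E_{s,1,1}$ and a disjunct in the conclusion of
$\hat E_{t,2,1}$. The axiom is therefore equivalent in $\Int$ to $\hat E_{s,1,1}$
itself, so that argument appears to need a repair. Our codes avoid this
difficulty because they are disjunctions that can be false only at the root.

The constant $\bot$ enters our axiom only through $C = \neg\neg p$. We leave open
whether an axiom in 2 variables without $\bot$ can give an undecidable calculus.

\end{document}
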